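\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\tH}{\tilde H}
\newcommand{\tB}{\tilde\Box}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title[Riccion dark matter and cosmic acceleration]{Riccion dark matter
excludes late cosmic acceleration from curvature in stable $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\centerline{\bf Abstract}

\medskip

The scalar particle of higher-derivative gravity, called {\em riccion} or
scalaron, has been proposed as the source of both cold dark matter and late
cosmic acceleration. Here it is shown that it cannot play both parts in any
$f(R)$ theory with $f'>0$ and $f''\ge0$. One fast half-oscillation of the
curvature, carrying a sizeable share of the cosmic energy at a single epoch,
forces $R$ through zero and holds $f'(R)$ near $f'(0)$ for all later time. If
$f(0)=0$, the comoving Hubble rate of the Einstein frame can then never grow by
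more than a factor $1+O(H/m)$. Here $H/m$ is the ratio of the Hubble rate to
the oscillation frequency at that epoch. If a bare cosmological constant is
present, the mean acceleration is at most what that constant supplies, with an
error of the same order. The bounds are explicit and independent of $f$.
Averaged bounds are also obtained without any symmetry of space-time.

\vspace{1cm}

Supernova distances show that the expansion of the universe has recently begun
to accelerate \cite{sn}. The microwave background assigns about $68\%$ of the
present energy density to dark energy (DE) and $27\%$ to cold dark matter
(CDM), and shows that the latter was already present at recombination
\cite{planck}. Both are known only through gravity. So one would like to know
whether a modified gravitational action can account for the two together.

Non-linear terms in the Ricci scalar $R$ add a massive scalar particle to
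gravity \cite{star80}. Srivastava and Sinha \cite{ss}, who call it the {\em
riccion}, argued that in $R+R^2$ gravity it is CDM and also drives a late
expansion $a\propto t^{4/3}$. The first suggestion has proved fruitful. A
coherently oscillating riccion is a viable CDM candidate, as shown by Cembranos
\cite{cem} and developed by Shtanov and co-workers \cite{sht}. The second fails
in $R+R^2$ gravity, whose oscillating vacuum solutions expand as $t^{2/3}$
\cite{star80,ren}. But other functions $f(R)$ do give acceleration with
$f(0)=0$, that is, without a bare cosmological constant \cite{hs,star07,abs}.
Katsuragawa and Matsuzaki \cite{km} have proposed that, in such a model, the
potential energy of the scalar is the DE while its oscillation is the CDM.
Related proposals are made in \cite{yv,noo}.

Some obstacles are known. Starobinsky \cite{star07} found, by a linear analysis
of his model, that oscillations of very small energy already carry $R$ out of
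the stable range. Appleby, Battye and Starobinsky \cite{abs} then built a
function with $f(0)=0$ which is stable at negative $R$ too. Wang, Hui and
Khoury \cite{whk} showed that the conformal coupling of a chameleon field
cannot cause the acceleration, but their theorem allows its potential to do so.
Recently, Campanella Galanti and Piattella \cite{cgp} showed that a smoothly
evolving $f(R)$ background with the $\Lambda$CDM expansion history can replace
only a negligible part of the dark matter. These results leave open the case of
an oscillating riccion with a general stable $f$.

This letter settles that case, for all such $f$ at once. The oscillation is not
taken to be harmonic, and it is assumed to be fast at one epoch only. Two older
ideas guide the proofs. The first is the virial argument of Turner and of
Damour and Mukhanov \cite{dm}, by which a scalar oscillating rapidly in a
convex potential with zero minimum gives no mean acceleration. The second is
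the averaging of the strong energy condition for a massive scalar field by
Hawking and Ellis \cite[\S4.3]{he}. Neither applies directly, because the
potential of the riccion need not be convex and can have a positive local
minimum. It has to be shown that riccion CDM cannot occupy such a minimum, that
it cannot reach one later, and that the small departure from convexity does not
build up over many oscillations.

Units with $\hbar=c=1$ and signature $(-,+,+,+)$ are used, with $\kappa=8\pi
G$. The action is
\begin{equation}
S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R)+S_{\rm matter}. \tag{1}
\end{equation}
With $F=f'(R)$, its field equations are \cite{dft}
\begin{equation}
FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-F_{;\mu\nu}+g_{\mu\nu}\Box F
=\kappa T_{\mu\nu}. \tag{2}
\end{equation}
We call the theory {\em stable} if $f$ is continuously differentiable and
convex, with $f'>0$, on an interval containing all values of $R$ that occur.
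These are the usual conditions against a ghost graviton and a tachyonic scalar
\cite{star07,dft}, and they are assumed throughout. The interval is not assumed
to contain $R=0$. The metric and $F$ are taken to be twice continuously
differentiable on space-time.

The Legendre transform $U=FR-f(R)$ is a convex function of $F$. For
$F_i=f'(R_i)$, the inequality $f(R_1)\ge f(R_2)+F_2(R_1-R_2)$ reads
\begin{equation}
U(F_2)\ge U(F_1)+R_1(F_2-F_1). \tag{3}
\end{equation}

The theory of \cite{ss} is $f=R+R^2/6m^2$, where $m$ is the riccion mass. The
acceleration found there comes from setting the riccion pressure to zero at
every instant, whereas it vanishes only on average. Indeed, $a\propto t^{k}$
gives $R=6k(2k-1)/t^2$ and
$\ddot R+3(\dot a/a)\dot R+m^2R=[m^2+6(1-k)/t^2]R$. So the vacuum trace of (2)
is not satisfied for $k=4/3$.

We begin with the spatially flat universe
\begin{equation}
ds^2=-dt^2+a^2(t)\,[dx^2+dy^2+dz^2], \tag{4}
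\end{equation}
containing ordinary matter with density $\rho\ge0$ and pressure $p=w\rho$,
where $0\le w(t)\le1$. With $H=\dot a/a$, we have $R=6(\dot H+2H^2)$, and (2)
becomes
\begin{equation}
3FH^2+3H\dot F=\kappa\rho+\tfrac12U,\qquad
-2F\dot H=\ddot F-H\dot F+\kappa(\rho+p). \tag{5}
\end{equation}
When the riccion oscillates, $H$ oscillates strongly with it. So it is better
to use the scale factor $A=a\sqrt F$ of the Einstein frame, and to put
\begin{equation}
N=\ln A,\qquad h=a\dot N,\qquad \tH=\frac hA,\qquad
s=\frac12\frac{d\ln F}{dN}. \tag{6}
\end{equation}
Here $\tH$ is the Hubble rate of that frame and $h$ is its comoving Hubble
rate. Expansion means $h>0$, and the deceleration parameter is $q=-d\ln h/dN$.
On using $aH=h(1-s)$, $a\dot F/F=2hs$ and $d/dt=(h/a)\,d/dN$ in (5) and in the
expression for $R$, we obtain
\begin{align}
1&=s^2+\Omega+\frac{U}{6F^2\tH^2},\qquad
\Omega\equiv\frac{\kappa\rho}{3F^2\tH^2}, \tag{7}\\
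\frac{d\ln\tH}{dN}&=-3s^2-\frac32(1+w)\Omega, \tag{8}\\
r\equiv\frac{R}{6F\tH^2}&=-\frac{ds}{dN}
+(1-s)\Big(2-s+\frac{d\ln\tH}{dN}\Big). \tag{9}
\end{align}
By (7), $s^2$ is the fraction of the total density $3\tH^2/\kappa$ which is
kinetic energy of the riccion. By (8), $\tH$ never increases.

By a {\em swing} we mean an interval $[N_1,N_2]$ of expansion such that $s$
vanishes at its ends and nowhere between. It is half an oscillation of the
curvature. Its duration and strength are measured by
\begin{equation}
\epsilon=\max\Big\{N_2-N_1,\ \ln\frac{\tH_1}{\tH_2}\Big\},\qquad
\sigma=\min\Big\{1,\ \max_{[N_1,N_2]}|s|\Big\}. \tag{10}
\end{equation}
In a fast oscillation, the peak kinetic energy is the energy of the
oscillation. So $\sigma^2$ is then the density fraction of riccion CDM.

Consider the part of a swing before $|s|$ first reaches $\sigma$, and the part
after it last equals $\sigma$. On both parts $|s|\le1$, so that $0\le1-s\le2$
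and $0\le(1-s)(2-s)\le6$. The change of $s$ is $+\sigma$ on one part and
$-\sigma$ on the other. Integrating (9) over them gives, respectively,
\begin{equation}
\int r\,dN\le-\sigma+6\epsilon\qquad\text{and}\qquad
\int r\,dN\ge\sigma-2\epsilon . \tag{11}
\end{equation}
Hence $R$ takes both signs if $\sigma>6\epsilon$. This is the first result.

\smallskip
(I) {\em If $R$ does not change sign during a swing with $\epsilon<1/6$, then
throughout that swing}
\begin{equation}
s^2\le36\,\epsilon^2 . \tag{12}
\end{equation}

For an oscillation of frequency $m$, $\epsilon$ is of order $\tH/m$. In the
model of \cite{star07}, with or without the small $R^2$ term used in \cite{km},
the stable interval containing the matter era lies at $R>0$. So, within that
interval, a fast oscillation can carry only a fraction $O(\tH^2/m^2)$ of the
cosmic density.

We now suppose that the riccion is CDM at some epoch. Precisely, we suppose
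that there is one swing, to be called {\em cold}, with
\begin{equation}
\delta\equiv\frac{6\epsilon}{\sigma}\le\frac1{100}. \tag{13}
\end{equation}
This is a weak demand. At recombination, $\tH\simeq3\times10^{-29}$ eV and the
CDM fraction is $\sigma^2\simeq0.6$. A swing lasts a time $\pi/m$, so
$\epsilon\lesssim3\pi\tH/m$. For the masses $m\ge2.7\times10^{-3}$ eV allowed
in \cite{cem,sht}, this gives $\delta\lesssim10^{-24}$. Even $m=10^{-22}$ eV
gives $\delta<10^{-4}$.

By (11), $R$ passes through zero in a cold swing. So $R=0$ belongs to the
stable interval. Dividing $f$ and $\kappa$ by the same constant, we arrange
that $f'(0)=1$. This does not alter $h$, $s$, $r$, $\Omega$ or $\delta$. The
bare cosmological constant is $\Lambda=-f(0)/2$, and we consider $\Lambda\ge0$.
Define
\begin{equation}
V=U-2\Lambda,\qquad D=f(R)-f(0)-R,\qquad\text{so that}\quad V+D=(F-1)R.
\tag{14}
\end{equation}
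Convexity of $f$ gives $D\ge0$. Also $V(1)=0$, and (3) with $R_1=0$ gives
$V\ge0$.

Each integral in (11) extends over a length at most $\epsilon$, and
$(\sigma-6\epsilon)/\epsilon=6(1-\delta)/\delta\ge5/\delta$. Hence the swing
contains two instants at which the curvature has values $R_+>0>R_-$ obeying
\begin{equation}
|R_\pm|\ge\frac{30}{\delta}\,F_\pm\tH_2^2,\qquad F_\pm=f'(R_\pm). \tag{15}
\end{equation}
By (8), $\int s^2dN\le\epsilon/3$ over the swing. So $\ln F$ changes during the
swing by at most $\int2|s|\,dN\le\int(1+s^2)\,dN<2\epsilon\le\delta/3$. As $F$
passes through $1$, we get $|\ln F_\pm|\le\delta/3$.

Take any value $F$ outside $[F_-,F_+]$ for which $V(F)\le6F^2\tH_2^2$. Put
$\zeta=F_+/F$ if $F>F_+$, and $\zeta=F_-/F$ if $F<F_-$. By (3),
$V(F)\ge|R_\pm||F-F_\pm|$, so (15) yields $\zeta|1-\zeta|\le\delta/5$. If
$\zeta>1$, then $\ln\zeta\le\delta/5$. If $\zeta<1$, then either $\zeta<0.01$
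or $\zeta>0.99$, and in the latter case
$-\ln\zeta\le(1-\zeta)/\zeta\le\delta/4$. Therefore
\begin{equation}
V(F)\le6F^2\tH_2^2\quad\Longrightarrow\quad
|\ln F|\le\delta\ \ \text{or}\ \ F>100 . \tag{16}
\end{equation}
This is a property of the function $f$, deduced from a single swing.

Now we follow the solution to the future. Equation (7) takes the form
\begin{equation}
1=s^2+\Omega+\Omega_\Lambda+\Omega_V,\qquad
(\Omega_\Lambda,\Omega_V,\Omega_D)\equiv
\frac{(2\Lambda,\,V,\,D)}{6F^2\tH^2}, \tag{17}
\end{equation}
in which no term is negative. So (8) gives $-3\le d\ln\tH/dN\le0$, that is,
$-1\le q\le2$. It follows that $d\tH^{-1}/dt\le3\sqrt F$, so the expansion does
not stop. Moreover, $V\le6F^2\tH^2\le6F^2\tH_2^2$ for $N\ge N_2$. Since $F$ is
continuous, it cannot cross the gap in (16). Thus
\begin{equation}
|\ln F|\le\delta\qquad\text{for all }N\ge N_2 . \tag{18}
\end{equation}
In particular, the scale factors $a$ and $A$ agree to within a factor
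$e^{\delta/2}$ from then on.

To control the acceleration, we need a quantity which is close to $h$ and is
almost monotonic. From (8), (9) and $dF/dN=2sF$,
\begin{align}
\frac{d}{dN}\Big[\frac{h(1-s)}F\Big]&=\frac hF\,\big[r-(1-s^2)\big],
\tag{19a}\\
\frac{d}{dN}\big[hF(1+s)\big]&=hF\,\big[3(1-s^2)-r-3(1+w)\Omega\big].
\tag{19b}
\end{align}
Let
$$Q=\frac h2\Big[\frac{1-s}F+F(1+s)\Big],\qquad u=\frac1F .$$
As $|s|\le1$, the ratio $Q/h$ lies between $F$ and $1/F$, so that
$e^{-\delta}\le Q/h\le e^\delta$. We add (19a) and (19b), and use (17) together
with $(1-u)r=\Omega_V+\Omega_D$, which follows from (14). The outcome is the
exact identity
\begin{equation}
\frac{d\ln Q}{dN}=\frac{hF}{Q}\Big[-q_0
+\frac{1-u^2}{2}(\Omega+\Omega_\Lambda)+\frac\Gamma2\Big], \tag{20}
\end{equation}
where
\begin{equation}
q_0=\tfrac12(1+3w)\Omega-\Omega_\Lambda,\qquad
\Gamma=(1-u)(2+u)\Omega_V-(1+u)\Omega_D . \tag{21}
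\end{equation}
Here $q_0$ is the usual contribution of ordinary matter and the bare $\Lambda$
to the deceleration parameter. The potential energy of the riccion enters (20)
only with the small coefficient $1-u$.

By (18), $1-u^2\le2\delta$ and $\Gamma\le3\delta\,\Omega_V$. So the bracket in
(20) is at most $-q_0+3\delta/2$. Further, $|q_0|\le2$ and
$e^{-2\delta}\le hF/Q\le e^{2\delta}$. Hence
$$\frac{d\ln Q}{dN}\le-q_0+2(e^{2\delta}-1)+\tfrac32\delta e^{2\delta}
\le-q_0+6\delta .$$
Integrating, and returning from $Q$ to $h$, we have the second result.

\smallskip
(II) {\em After a cold swing in a stable theory with $\Lambda\ge0$, for all
$N_b\ge N_a\ge N_2$,}
\begin{equation}
\int_{N_a}^{N_b}q\,dN\ \ge\
\int_{N_a}^{N_b}\Big[\tfrac12(1+3w)\Omega-\Omega_\Lambda\Big]dN
-2\delta-6\delta\,(N_b-N_a). \tag{22}
\end{equation}

Thus any observable acceleration must be supplied by $f(0)$, whatever the
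non-linear terms in $f$ may be.

The last term of (22) still allows a slow gain over a very long time. We now
remove it for $\Lambda=0$, the case of interest in \cite{ss,km}. In this case,
(22) gives
\begin{equation}
\tH(N_b)\le\tH(N_a)\,e^{2\delta-(1-6\delta)(N_b-N_a)} . \tag{23}
\end{equation}
The matter terms in the bracket of (20) add up to $-(u^2+3w)\Omega/2\le0$. So
$d\ln Q/dN\le\frac12e^{2\delta}\,\Gamma_+$, where $\Gamma_+=\max\{\Gamma,0\}$.

Suppose that $\Gamma>0$ at some instant. Then (21) requires $F>1$, $V>0$ and
$D\le2\delta V$. By (14), $V\le(F-1)R\le(1+2\delta)V$. By (3), the graph of
$V(\xi)$ lies above the line $V(F)-R(F-\xi)$, which reaches zero at
$\xi=F-V/R\ge1$. Comparing areas,
$$\int_1^FV(\xi)\,d\xi\ \ge\ \frac{V^2}{2R}\ \ge\
\frac{(F-1)V}{2(1+2\delta)} .$$
Since $\Gamma\le3(1-u)\Omega_V\le(F-1)V/2\tH^2$, we find that, whenever
$F\ge1$,
\begin{equation}
\Gamma_+\le\frac{1+2\delta}{\tH^2}\int_1^FV(\xi)\,d\xi , \tag{24}
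\end{equation}
while $\Gamma_+=0$ for $F<1$.

We integrate (24) over $[N_a,N_b]$ and interchange the two integrations. Fix
$\xi>1$, and let $N_\xi$ be the last instant of this interval at which
$F\ge\xi$. If there is none, this $\xi$ does not contribute. As $V$ is
non-decreasing for $F\ge1$, (17) and (18) give
$V(\xi)\le6e^{2\delta}\tH^2(N_\xi)$. Applying (23) between $N$ and $N_\xi$,
$$V(\xi)\int_{N_a}^{N_\xi}\frac{dN}{\tH^2}\le
6e^{6\delta}\int_{-\infty}^{N_\xi}e^{-2(1-6\delta)(N_\xi-N)}dN
=\frac{3e^{6\delta}}{1-6\delta}.$$
The range of $\xi$ has length at most $e^\delta-1$. So, for $\delta\le1/100$,
$$\ln\frac{Q(N_b)}{Q(N_a)}\le
\frac{3(1+2\delta)\,e^{8\delta}(e^\delta-1)}{2(1-6\delta)}<2\delta .$$
Returning to $h$ costs a further $2\delta$, and the main result follows.

\smallskip
(III) {\em In a stable theory with $f(0)=0$, one cold swing implies}
\begin{equation}
h(N_b)\le e^{4\delta}\,h(N_a)\qquad\text{\em for all }N_b\ge N_a\ge N_2 .
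\tag{25}
\end{equation}

This can be expressed in the physical metric (4). Since $\dot A=h\sqrt F$, (18)
and (25) give
$$a(t)\le e^{\delta}a(t_2)+e^{5\delta}h(t_2)\,(t-t_2),$$
where $t_2$ is the end of the swing. So neither a power $t^k$ with $k>1$ nor a
de Sitter future can occur.

Next, let a source with red-shift $z$ emit after the swing. Its comoving
distance is $\int dt/a=\int dN/h$, and the range of $N$ differs from $\ln(1+z)$
by at most $\delta$. So its luminosity distance obeys
\begin{equation}
d_L(z)\le e^{4\delta}\,\frac{1+z}{H_0}\,\big[\ln(1+z)+\delta\big],
\qquad H_0\equiv\frac{h(t_0)}{a(t_0)}, \tag{26}
\end{equation}
with $t_0$ the present time. This $H_0$ is the measured Hubble constant,
because $-1\le q\le2$ implies $d_L\simeq z/H_0$ for $\delta\ll z\ll1$. For
$\delta=0$, (26) is the bound which the strong energy condition gives in
general relativity \cite{sapr}. The observed distances are well described by
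the flat $\Lambda$CDM model with matter fraction $0.3$. At $z=0.5$, that model
has $H_0d_L/(1+z)=0.44$, whereas (26) allows only $0.41$ for negligible
$\delta$.

Three examples show how far these bounds can be improved. The first two are
worked out to leading order in $\tH/m$.

First, take $f=R-2\lambda+R^2/6m^2$ for $R\ge3\lambda$, with
$0<\lambda\ll m^2$. The chord from the origin to the point $R=3\lambda$ of the
graph has slope close to $1/3$, which is less than $f'(3\lambda)$. So $f$ has a
stable continuation with $f(0)=0$, of the kind considered in \cite{abs}. In
vacuum, for $R\ge3\lambda$, the trace of (2) is
$\ddot R+3H\dot R+m^2(R-4\lambda)=0$. The expanding solution starting from rest
at $R=5\lambda$ stays in this range and tends to de Sitter space with
$H^2=\lambda/3$. Its first swing has $\epsilon=\pi H/m$ and
$\sigma=H/2m=\epsilon/2\pi$. So the power of $\epsilon$ in (12) is the best
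possible. Also, (III) would be false if the swing were only required to be
fast, with no condition on $\epsilon/\sigma$.

Second, take $f=R+R^2/6m^2$ in vacuum. Then $s=\sin mt$, $\delta=9\pi\tH/m$ and
$d\ln h/dN=1-3s^2$. While $s^2<1/3$, $\ln h$ rises by
$[\sqrt2-\arcsin(1/\sqrt3)]\,\tH/m$. So the exponent in (25) cannot be of
smaller order than $\delta$.

Third, take $f=R+\beta R^k$ with $\beta>0$ and $k$ even, whose oscillating
solutions are described in \cite{bit}. Here $D=V/(k-1)$. By (20), the long-time
mean of $q$ in vacuum after a cold swing is at most $1/(k-1)+O(\delta)$. So no
positive mean deceleration can be guaranteed for all $f$.

The late universe is not homogeneous, and riccions could also form an
incoherent gas. So we finally give up the symmetry (4). With
$\tilde g_{\mu\nu}=Fg_{\mu\nu}$, $\tilde T_{\mu\nu}=T_{\mu\nu}/F$ and
$\ell=\ln F$, equation (2) and its trace become \cite{dft}
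\begin{align}
\tilde G_{\mu\nu}&=\kappa\tilde T_{\mu\nu}
+\tfrac32\big[\partial_\mu\ell\,\partial_\nu\ell
-\tfrac12\tilde g_{\mu\nu}(\partial\ell)^2\big]
-\frac{U}{2F^2}\,\tilde g_{\mu\nu}, \tag{27}\\
3\tB\ell&=\frac RF-\frac{2U}{F^2}+\kappa\tilde T, \tag{28}
\end{align}
where all contractions use $\tilde g$. Let $n$ be any unit time-like vector
field, and let a subscript $nn$ denote contraction with it. Matter is assumed
to obey the dominant energy condition, so that $|\tilde T|\le4\tilde T_{nn}$.
From (27),
\begin{equation}
\tilde G_{nn}\ge\kappa\tilde T_{nn}+\frac U{2F^2}. \tag{29}
\end{equation}
For a smooth weight $\chi\ge0$ of compact support and unit integral, we write
$$\av X=\int d^4x\sqrt{-\tilde g}\,\chi X,\qquad
L^{-2}=\int d^4x\sqrt{-\tilde g}\,|\tB\chi|,\qquad
{\mathcal E}=\langle\tilde G_{nn}\rangle .$$
Thus $L$ is the averaging scale and ${\mathcal E}/\kappa$ is the mean total
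density. Integration by parts gives $|\langle\tB X\rangle|\le L^{-2}\sup|X|$.

Suppose that the theory has $\Lambda\ge0$ and admits a cold swing. Consider, in
any of its solutions, a connected region where the potential energy density
$V/2\kappa F^2$ does not exceed the cosmic density $3\tH_2^2/\kappa$ at that
swing, and where $F<100$ at one point. For a swing at recombination, the
permitted density is over $10^8$ times the present critical density. By (16),
$|\ell|\le\delta$ throughout the region. From (27),
$$\tilde R_{nn}=\kappa\big(\tilde T_{nn}+\tfrac12\tilde T\big)
+\tfrac32(n^\mu\partial_\mu\ell)^2-\frac{U}{2F^2}.$$
Here $(n^\mu\partial_\mu\ell)^2\ge-(\partial\ell)^2
=\ell\,\tB\ell-\frac12\tB(\ell^2)$. Also, by (14),
$$\frac{\ell R}{F}=\frac{\ell}{1-e^{-\ell}}\,\frac{V+D}{F^2}
\ge\Big(1+\frac\ell2\Big)\frac V{F^2},$$
because $\ell/(1-e^{-\ell})=\ell/2+(\ell/2)\coth(\ell/2)$ is positive and at
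least $1+\ell/2$. Combining these with (28),
$$\tilde R_{nn}+\tfrac34\tB(\ell^2)\ge
\kappa\big(\tilde T_{nn}+\tfrac12\tilde T\big)-\frac\Lambda{F^2}
-\ell\Big[\frac{3V}{4F^2}+\frac{2\Lambda}{F^2}-\frac\kappa2\tilde T\Big].$$
By (29), the modulus of the last bracket is at most $2\tilde G_{nn}$. So we
obtain the following counterpart of (II).

\smallskip
(IV) {\em For every weight supported in such a region,}
\begin{equation}
\langle\tilde R_{nn}\rangle\ge
\av{\kappa\big(\tilde T_{nn}+\tfrac12\tilde T\big)-\frac{\Lambda}{F^2}}
-2\delta\,{\mathcal E}-\frac{3\delta^2}{4L^2}. \tag{30}
\end{equation}

So, if $f(0)=0$ and ordinary matter obeys the strong energy condition, gravity
stays attractive on average, up to the small terms shown, however the riccion
clusters. Apart from $f'(0)=1$ and $\Lambda\ge0$, the derivation needs only
$|\ell|\le\delta$. Hence (30) also holds, without reference to a swing, in any
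region where $R$ has a zero and $\ln F$ varies by at most $\delta$.

It remains to consider a region in which $R$ keeps one sign. Here we {\em
assume} that $U\ge0$ and that $F$ is nearly constant, say
$|\ell|\le\gamma\le1/100$ after a constant rescaling of $f$ and $\kappa$. By
(29), $|2U/F^2-\kappa\tilde T|\le4\tilde G_{nn}$. As $R$ has one sign,
averaging (28) gives
$$\av{|R|/F}=\big|\av{R/F}\big|\le B\equiv4{\mathcal E}+3\gamma L^{-2}.$$
Using (28) again, $3\langle|\tB\ell|\rangle\le2B$. Therefore
$$\big|\av{(\partial\ell)^2}\big|
\le\frac{\gamma^2}{2L^2}+\frac23\gamma B\le\gamma B .$$
Let $U_0$ be the infimum of $U$ over the region. By (3),
$0\le U-U_0\le(e^{2\gamma}-1)F|R|$, and by (29),
$|2U_0/F^2-2U_0|\le4(e^{2\gamma}-1)\tilde G_{nn}$. The riccion terms in (27)
have a density $\rho_R$ and a mean pressure $p_R$ with
$\kappa(\rho_R-3p_R)=\frac32(\partial\ell)^2+2U/F^2$. The last three estimates
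show that its average differs from $2U_0$ by at most
$[\frac32\gamma+3(e^{2\gamma}-1)]B\le8\gamma B$. This gives the counterpart of
(I).

\smallskip
(V) {\em In a region where $R$ has one sign, $U\ge0$ and
$|\ln F|\le\gamma\le1/100$, there is a constant $U_0$ such that, for every
weight supported there,}
\begin{equation}
\big|\kappa\av{\rho_R-3p_R}-2U_0\big|\le32\gamma\,{\mathcal E}
+\frac{24\gamma^2}{L^2}. \tag{31}
\end{equation}

For CDM together with a vacuum energy, $\rho-3p=\rho_{\rm cdm}+4\rho_{\rm vac}$,
and this falls as the universe expands. Comparing two weights a Hubble time
apart, with $L$ of the order of the Hubble radius, (31) limits $\rho_{\rm cdm}$
to a fraction $O(\gamma)$ of the total density. Any further energy in riccions
has the equation of state of radiation.

To summarize, riccion CDM makes the Ricci scalar change sign. The theory is
then probed at $R=0$, where the potential energy is fixed by $f(0)$, and
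convexity keeps the riccion near that point ever afterwards. For the flat
homogeneous universe, this has been proved from one cold swing, for every
stable $f$ with $f(0)\le0$ and for all later time. Without symmetry, (30) and
(31) give the same alternative in averaged form. The argument is classical. It
does not cover solutions which enter a range with $f'\le0$ or $f''<0$, or
actions containing other curvature invariants. Also, (30) bounds the local
focusing of geodesics, and does not address the kinematical back-reaction which
arises in volume averages of the expansion.

Within these limits, the question raised in \cite{ss}, and again in \cite{km},
is answered for the whole class of stable $f(R)$ theories. The riccion can be
the cold dark matter, as in \cite{cem,sht}, or it can drive the late
acceleration with $f(0)=0$, as in \cite{hs,star07,abs}. If it is the cold dark
matter, the acceleration needs a bare cosmological constant or a source outside
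$f(R)$.

\end{document}
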